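\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\DeclareMathOperator{\PL}{PL}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Fix}{Fix}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thmi}{Theorem}
\newtheorem{cori}[thmi]{Corollary}
\newtheorem{questi}[thmi]{Question}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[lemma]{Remark}
\newtheorem{step}{Step}
\newtheoremstyle{citing}{3pt}{3pt}{\itshape}{}{\bfseries}{.}{.5em}{\thmnote{#3}}
\theoremstyle{citing}
\newtheorem*{varthm}{}

\begin{document}

\title[Distortion for PL homeomorphisms of cubes]{Exponential distortion, invariant volume and piecewise linear homeomorphisms of cubes}
\author{Claude}
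\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a volume-preserving PL homeomorphism of the $3$-cube, fixed on the boundary and of infinite order, whose $n$-th power has length $O(\log n)$ in a finitely generated group of such homeomorphisms. Together with two results on the square, this determines the dimensions in which distortion occurs: $d\geq 2$ for the PL group of the $d$-cube, and $d\geq 3$ for its volume-preserving subgroup. In all these cases the exponential bound of Calegari and Rolfsen is attained.
\end{abstract}

\maketitle

\section{Introduction}
Throughout the paper $I^d$ is the cube $[-1,1]^d$, and $\PL(I^d)$ is the group of piecewise linear (PL) homeomorphisms of $I^d$ that fix the boundary pointwise. The subgroup preserving Lebesgue measure is $\PL_\omega(I^d)$.

An element $f$ of infinite order in a group is \emph{distorted} if it lies in a finitely generated subgroup whose word length satisfies $|f^n|=o(n)$. It is \emph{exponentially distorted} if the subgroup can be chosen so that $|f^n|=O(\log n)$. Injective homomorphisms preserve both properties, so distortion is a basic tool for deciding which groups act on a manifold. Polterovich~\cite{Pol} and Franks and Handel~\cite{FH} showed that an invariant area severely restricts distortion for surface diffeomorphisms. In the opposite direction, irrational rotations are distorted in the diffeomorphism groups of the $2$-sphere~\cite{CF} and of the circle~\cite{Avi}, and in the PL group of the circle~\cite{BS}.

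\subsection*{Distortion in PL groups of cubes}
The groups $\PL(I^d)$ and $\PL_\omega(I^d)$ were studied by Calegari and Rolfsen~\cite{CR}. They contain nothing like a rotation: if $f\neq\id$, then the Lipschitz constant of $f^n$ grows at least linearly. Calegari and Rolfsen deduced that no element is more than exponentially distorted. This raises the problem of deciding which of these groups contain distorted elements at all, and whether the exponential bound is sharp. We are not aware of earlier examples, and we solve the problem in every dimension.

On the square there is an elementary construction.

\begin{thmi}\label{thm:square}
The group $\PL(I^2)$ contains a copy of the group of orientation-preserving affine maps of $\R$. In particular, it contains an exponentially distorted element.
\end{thmi}

The example has wandering dynamics and preserves no area. As in the smooth results quoted above, this is unavoidable.

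\begin{thmi}\label{thm:area}
No element of $\PL_\omega(I^2)$ is distorted.
\end{thmi}

Our main result says that an invariant volume stops being an obstruction in dimension three.

\begin{thmi}\label{thm:main}
The group $\PL_\omega(I^3)$ contains an exponentially distorted element.
\end{thmi}

Coning to two opposite points defines an injective homomorphism $\PL(I^d)\to\PL(I^{d+1})$, see~\cite{CR}, and it sends volume-preserving maps to volume-preserving maps. A non-trivial element of $\PL(I^1)$ has a fixed point with a one-sided slope different from $1$, so it is undistorted. The three theorems therefore give the following.

\begin{cori}
The group $\PL(I^d)$ contains a distorted element if and only if $d\geq 2$, and $\PL_\omega(I^d)$ contains one if and only if $d\geq 3$. In each of these cases there is an exponentially distorted element.
\end{cori}

\subsection*{Twisting a solid torus with short words}
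The element in Theorem~\ref{thm:main} is supported in a solid torus $\R/\Z\times D^2$, where it has the form $f(s,q)=(s+b(q),q)$. One would like to conjugate $f$ to a faster twist by a hyperbolic automorphism of an invariant torus, but such an automorphism never extends to $\R^3$. We use instead that hyperbolic automorphisms descend to the sphere $T^2/\pm 1$, where they do extend. This gives short words for shears that move back and forth about $n$ times across a stack of thin layers.

We assemble these shears into a stack of concentric spheres that make full turns in alternating directions. Turning every second layer upside down then makes the turns add up. This is Dirac's belt trick, and it has no planar counterpart.

Several ingredients come from elsewhere. The PL version of Moser's theorem is due to Kuperberg~\cite{Kup}. Lemma~\ref{lem:small} uses the familiar device of an elliptic matrix with a hyperbolic Galois conjugate. Cutting off supports by commutators is classical in the theory of transformation groups. The map that we use near the poles of the sphere is an ultradiscrete Quispel--Roberts--Thompson map~\cite{QRT,Nob}, whose properties we verify directly.

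The proof gives little control on the subgroup in which $f$ is distorted, and we do not know the answer to the following.

\begin{questi}
Does $\PL_\omega(I^3)$ have a finitely generated solvable subgroup in which some element is distorted?
\end{questi}

\subsection*{Plan of the paper}
Theorems~\ref{thm:square} and~\ref{thm:area} are proved in Section~\ref{sec:square}, which is independent of the rest. Section~\ref{sec:shears} constructs short words for two kinds of shears of $\R^3$. Section~\ref{sec:loops} uses them to realize rapidly repeated loops of homeomorphisms of a sphere. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}.

\section{Homeomorphisms of the square}\label{sec:square}

\subsection{An affine annulus}
\begin{proof}[Proof of Theorem~\ref{thm:square}]
Let $A$ be the quotient of $\{(x,y)\mid y\geq 0\}\setminus\{0\}$ by the homothety $p\mapsto 2p$. It is a compact PL annulus (half of an affine Hopf torus), and its boundary is the image of the $x$-axis. The linear maps
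\[
g_{a,b}(x,y)=(x+by,\,ay),\qquad a>0,\ b\in\R,
\]
form a group isomorphic to the orientation-preserving affine group of $\R$. They commute with the homothety and fix the $x$-axis pointwise, so they induce PL homeomorphisms of $A$ fixing $\partial A$. If $g_{a,b}$ acts trivially on $A$, then every vector is an eigenvector, so $g_{a,b}=\id$. Embed $A$ piecewise linearly in $I^2$ and extend the action by the identity.

For $f=g_{1,1}$ and $t=g_{1/2,0}$ we have $tft^{-1}=f^2$. Hence $f^{2n+e}=tf^nt^{-1}f^e$ for $e\in\{0,1\}$, and $|f^n|=O(\log n)$.
\end{proof}

\subsection{Area-preserving homeomorphisms}
We need the usual winding cocycle. Let $g$ be a compactly supported PL homeomorphism of $\R^2$. On the space of pairs of distinct points, the function
\[
\arg(g(q)-g(p))-\arg(q-p)\in\R/2\pi\Z
\]
has a unique continuous real lift $w_g(p,q)$ that vanishes when $p$ and $q$ both lie outside a large disc. By uniqueness,
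\[
w_{gh}(p,q)=w_g(h(p),h(q))+w_h(p,q).
\]

Each $w_g$ is bounded. Indeed, move $q$ and then $p$ far away along the line joining them, in opposite directions. Their images under $g$ trace a bounded number of segments, and along each segment $w_g$ changes by less than $\pi$. Thus $\sup|w_g|$ is a finite subadditive function of $g$.

\begin{proof}[Proof of Theorem~\ref{thm:area}]
Suppose that $f\in\PL_\omega(I^2)$ is distorted, and extend it by the identity to $\R^2$. Then the Lipschitz constant of $f^n$ is $e^{o(n)}$, and $\sup|w_{f^n}|=o(n)$.

Triangulate $I^2$ so that $f$ is affine on each triangle and $\Fix(f)\cap I^2$ is a full subcomplex. Let $U$ be a component of $I^2\setminus\Fix(f)$. Its frontier contains an edge, and $f$ preserves the sides of this edge, so $f(U)=U$.

We claim that $U$ is an annulus. Let $\varphi$ be the simplicial function equal to $0$ on the fixed vertices and to $1$ on the others. Then $U_0=U\cap\{\varphi\geq 1/2\}$ is a compact connected planar surface whose interior is homeomorphic to $U$. Each $q\in\partial U_0$ is the midpoint of a unique segment that lies in a simplex and joins a point $p(q)\in\Fix(f)$ to $\varphi^{-1}(1)$. The field $q-p(q)$ is continuous along $\partial U_0$ and points into $U_0$.

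If $f(q)-q=c(q-p(q))$ with $c>0$, then $f^n$ stretches an initial part of $[p(q),q]$ by $(1+c)^n$, which is impossible. So the field $f(q)-q$, which has no zero on $U_0$, is homotopic along $\partial U_0$ through non-vanishing fields to the outward field $p(q)-q$. The Poincar\'e--Hopf theorem gives $\chi(U_0)=0$, proving the claim.

Choose a fixed point $p$ in the bounded component of $\R^2\setminus U$. The universal cover of $U$ is the plane
\[
\widetilde U=\{(q,\theta)\in U\times\R\mid \theta\equiv\arg(q-p)\}.
\]
The lift $(q,\theta)\mapsto(f(q),\theta+w_f(p,q))$ preserves area and orientation and has no fixed point. By Brouwer's lemma (see~\cite{Fra}), a sufficiently small disc has pairwise disjoint iterates under such a homeomorphism of the plane. But its first $n$ iterates lie in a region $|\theta|\leq o(n)$, whose area is $o(n)$. This is a contradiction.
\end{proof}

\section{Short words for shears}\label{sec:shears}

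\subsection{Extending volume-preserving embeddings}
A measure on a compact PL manifold is \emph{simplicial} if it has constant positive density on each top-dimensional simplex of some triangulation. We need~\cite[Theorem 3]{Kup} relative to the boundary, and include the short argument.

\begin{lemma}\label{lem:moser}
Two simplicial measures of equal total mass on a compact connected PL manifold of dimension $d\geq2$ are related by a PL homeomorphism that fixes the boundary pointwise.
\end{lemma}
\begin{proof}
Take a triangulation adapted to both measures. Consider two $d$-simplices with a common facet $F$ and opposite vertices $a,b$, and let $u$ be the barycentre of $F$. Their union is the join of $\partial F$ with the arc $[a,u]\cup[u,b]$. For a subsegment $J\subset[a,u]$, the joins of $J$ with the facets of $F$ have equal masses, proportional to the length of $J$. The same holds for $[u,b]$.

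Now join the identity of $\partial F$ with a suitable PL homeomorphism of the arc fixing $a$ and $b$. This redistributes the mass between the two simplices in any prescribed positive proportion, keeps the density constant on each of them, and fixes the boundary of their union. Since the dual graph is connected, finitely many such moves take one measure to the other.
\end{proof}

We call a map \emph{admissible} if it is PL and preserves orientation and volume. A \emph{shell} is a product $S\times[a,b]$, where $S$ is an oriented PL $2$-sphere with a simplicial measure. Shells are always embedded in $\R^3$ with $S\times\{a\}$ as the inner boundary, and the ball bounded by it is the \emph{hole}. Every shell, and every oriented PL ball with a simplicial measure, has an admissible embedding in the Euclidean space of the same dimension: embed it, rescale, and apply Lemma~\ref{lem:moser}.

\begin{lemma}\label{lem:ext}
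Let $e,e'$ be admissible embeddings in $\R^d$ of either
\begin{enumerate}
\item a $d$-ball, where $d\in\{2,3\}$, or
\item a shell, where $d=3$ and the two holes have equal volume.
\end{enumerate}
Then $e'=g\circ e$ for a compactly supported admissible homeomorphism $g$ of $\R^d$.
\end{lemma}
\begin{proof}
In case (1) the PL disc theorem~\cite[Chapter 3]{RS} extends $e'e^{-1}$ to a PL homeomorphism supported in a large cube. Correct it by Lemma~\ref{lem:moser} on the closed complement of the ball in that cube.

In case (2) the holes are PL balls by Alexander's theorem. Extend $e'e^{-1}$ over the hole by coning, correct it there by Lemma~\ref{lem:moser}, and apply case (1).
\end{proof}

Let $\G$ be the group of compactly supported admissible homeomorphisms of $\R^3$. A homothety conjugates any finitely generated subgroup of $\G$ into $\PL_\omega(I^3)$, so we may work in $\G$.

\begin{defn}
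A sequence $(g_n)$ in $\G$ is \emph{short} if it lies in a finitely generated subgroup in which $|g_n|=O(\log n)$.

A sequence $(\Phi_n)$ of homeomorphisms of $\R^3$ is \emph{locally short} if, for every compact set $K$, the sets $\Phi_n^{\pm1}(K)$ are uniformly bounded and there is a short sequence $(g_n)$ with $g_n|_K=\Phi_n|_K$.
\end{defn}

Sequences need only be defined, and identities between them need only hold, for large $n$. Short sequences form a group under termwise composition, and so do locally short sequences. By Lemma~\ref{lem:ext}, the constant sequence given by any admissible homeomorphism of $\R^3$ is locally short.

\subsection{Small vertical shears}
Write points of $\R^3$ as $(p,r)$ with $p=(x,y)$. For a PL function $\beta\colon\R^2\to\R$ put
\[
V(\beta)(p,r)=(p,\,r+\beta(p)).
\]
Let $\mathcal O=\Z[\sqrt3]$, with Galois conjugation $s\mapsto s'$, and set
\[
\lambda=2+\sqrt3,\qquad k_n=\lceil\log_\lambda n\rceil,\qquad \eps_n=\lambda^{-k_n}.
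\]
Since $\lambda'=\lambda^{-1}$, we have $n\eps_n\leq1$ and $\eps_n'\leq\lambda n$. The next lemma therefore applies to $s_n=\eps_n$, $\eps_n^2$ and $n\eps_n$.

\begin{lemma}\label{lem:small}
Let $s_n\in\mathcal O$ satisfy $|s_n|=O(1)$ and $|s_n'|\leq n^{O(1)}$. Then $(V(s_n\beta))$ is locally short for every PL function $\beta$.
\end{lemma}
\begin{proof}
We first treat $\beta=x$. Regard $\mathcal O^2$ as a lattice in $\R^2\oplus\R^2$ through $v\mapsto(v,v')$. The matrix
\[
E=\begin{pmatrix}\lambda^{-1}&-1\\1&0\end{pmatrix}
\]
preserves this lattice and acts as $E\oplus E'$. It is elliptic, while $E'$ has trace $\lambda>2$. Let $\mu^{\pm1}$ be the eigenvalues of $E'$, with $\mu>1$, and let $L_\pm\subset0\oplus\R^2$ be the eigenlines. Put $S_v=V(\langle v,\cdot\rangle)$ and $\widehat E=(E^T)^{-1}\times\id$. Then
\[
S_{v+w}=S_vS_w,\qquad \widehat ES_v\widehat E^{-1}=S_{Ev}.
\]

The lattice point given by $(s_n,0)\in\mathcal O^2$ has norm at most $n^{O(1)}$ and lies at bounded distance from $L_+\oplus L_-$. It is therefore the sum of two lattice points of norm at most $n^{O(1)}$, at bounded distance from $L_+$ and from $L_-$ respectively. We deal with the first one, $v_0$. The second is handled in the same way using $E^{-1}$.

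Let $\pi$ be the orthogonal projection to $L_+$, and let $v_{j+1}$ be a lattice point nearest to $\mu^{-1}\pi(v_j)$. All the $v_j$ lie at uniformly bounded distance from $L_+$. Hence the digits $e_j=v_j-Ev_{j+1}$ belong to a finite set independent of $n$. Since $\|v_{j+1}\|\leq\mu^{-1}\|v_j\|+O(1)$, so does $v_m$ for some $m=O(\log n)$. The relations
\begin{equation}\label{eq:horner}
S_{v_j}=S_{e_j}\,\widehat E\,S_{v_{j+1}}\,\widehat E^{-1}
\end{equation}
express $S_{v_0}$ as a product of $O(\log n)$ maps from a fixed finite set.

Any compact set lies in a cylinder $\Delta\times[-M,M]$, where $\Delta$ is a filled ellipse invariant under $(E^T)^{-1}$. The components of the $v_j$ in $\R^2\oplus0$ are uniformly bounded. So every $S_{v_j}$ sends this cylinder into $\Delta\times[-M',M']$, for some $M'\geq M$ independent of $j$ and $n$. Replace each of our finitely many maps by an element of $\G$ that agrees with it on $\Delta\times[-M',M']$. By~\eqref{eq:horner} and descending induction on $j$, the new product for $v_j$ agrees with $S_{v_j}$ on $\Delta\times[-M,M]$. This settles the case $\beta=x$.

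The functions for which the lemma holds form an additive group. Conjugation by $c\times\id$ shows that this group is invariant under precomposition with every admissible homeomorphism $c$ of $\R^2$. In particular it contains the first coordinate of every such $c$, and so all linear functions.

It is enough to treat compactly supported $\beta$. Take a finite triangulation of its support on whose triangles it is affine, and rotate so that no edge is parallel to the $y$-axis. For large $C$, the function $h=Cx+\beta$ satisfies $\partial_xh\geq1$ and is non-constant on every edge. The map $(x,y)\mapsto(h,y)$ has a PL inverse $(h,y)\mapsto(X(h,y),y)$. The function $\partial_hX$ is positive and piecewise constant, and none of its discontinuity edges lies in a line $h=\mathrm{const}$. Therefore
\[
t(h,y)=\int_0^y\partial_hX(h,u)\,du
\]
is continuous and PL, and $(x,y)\mapsto(h,t)$ is a PL homeomorphism of Jacobian $1$. The lemma thus holds for $h$, and hence for $\beta=h-Cx$.
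\end{proof}

\subsection{Oscillating horizontal shears}
A \emph{wave} is a PL function $v\colon\R\to\R$ that has a positive integer period and satisfies $v(a+r)=v(a-r)$ for some $a$ and all $r$.

\begin{lemma}\label{lem:wave}
For every wave $v$, the following sequence is locally short:
\[
T_n(x,y,r)=(x+v(r/\eps_n),\,y,\,r).
\]
\end{lemma}
\begin{proof}
After conjugating by $V(\eps_na)$ and composing with a translation, we may assume that $v$ is even and has mean zero. Consider the lattice $\Lambda=\{(s',s)\mid s\in\mathcal O\}$ in the $(y,r)$-plane. The function $y+r$ is integral on $\Lambda$, and $A(y,r)=(\lambda^{-1}y,\lambda r)$ preserves $\Lambda$. If $N$ is a multiple of the period of $v$, then $A$ and $v(y+r)$ descend to the PL sphere
\[
\Pi=(\R^2/N\Lambda)/\pm1 .
\]

Take $M\geq\sup|v|$ and embed the shell $\Pi\times[-2M,2M]$ admissibly in $\R^3$, calling its last coordinate $x$. By Lemma~\ref{lem:ext}, the map $A\times\id$ extends to some $\widehat A\in\G$. The shear $x\mapsto x+v(y+r)$, restricted to $\Pi\times[-M,M]$, does not change the volume of the hole, because $v$ has mean zero. So it extends to some $\widehat S\in\G$. On $\Pi\times[-M,M]$, the short sequence $\widehat A^{-k_n}\widehat S\widehat A^{k_n}$ is the shear
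\begin{equation}\label{eq:tilted}
x\longmapsto x+v\big((r+\eps_n^2y)/\eps_n\big).
\end{equation}

Any compact rectangle in the half-plane $y>0$ embeds in $\Pi$ when $N$ is large. By Lemma~\ref{lem:ext}(1), the shears~\eqref{eq:tilted} of $\R^3$ therefore agree with a short sequence on any given compact subset of $\{y>0\}$. Conjugating by the locally short sequence $V(\eps_n^2y)$ gives the same conclusion for $(T_n)$. Finally, $T_n$ commutes with translations in $y$, which removes the restriction $y>0$.
\end{proof}

\begin{rmk}\label{rmk:trunc}
These shears can be cut off in the vertical direction. Given $M$, let $m\geq0$ be a PL function equal to $M+\sup|v|$ on $[-2,2]$ and to $0$ outside $[-3,3]$. Put
\[
S(x,y,r)=\big(x+\max(-m(r),\min(y,m(r))),\,y,\,r\big)
\]
and $Y_n(x,y,r)=(x,y+v(r/\eps_n),r)$. Then $SY_nS^{-1}Y_n^{-1}$ is locally short and preserves $r$. It is the identity where $|r|\geq3$, and it equals $T_n$ where $|y|\leq M$ and $|r|\leq2$.
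\end{rmk}

\section{Loops of homeomorphisms of a sphere}\label{sec:loops}
This section passes from shears, which are controlled only in a box, to maps of an entire shell. The vertical shears play the role of a partition of unity.

\subsection{Tame paths}
By a \emph{path} on an oriented surface we mean a family $(\psi_t)_{t\in[0,1]}$ of admissible homeomorphisms such that $\psi_t(p)$ is PL in $(p,t)$. Its \emph{support} is the closure of the set of points moved by some $\psi_t$.

\begin{defn}
A path on $\R^2$ is \emph{elementary} if it is a finite pointwise composition of constant paths and paths of translations $p\mapsto p+v(t)$, with $v$ PL. A path is \emph{tame} if every $(p,t)$ has a neighbourhood on which it agrees with an elementary path.
\end{defn}

Both classes are closed under pointwise composition and inversion. By Lemma~\ref{lem:ext}, tameness can be checked in any admissible local coordinates in the source and target, so it makes sense on surfaces. We will use that
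\begin{equation}\label{eq:ridge}
(x,y)\longmapsto\Big(x+\sum_i b_i(y-v_i(t)),\ y\Big)
\end{equation}
is elementary for any finitely many PL functions $b_i,v_i$. Indeed, each summand is a fixed shear conjugated by a path of translations.

\begin{lemma}\label{lem:local}
Let $\psi$ be a tame path on $\R^2$ with $\psi_0=\id$, let $\zeta\colon\R\to[0,1]$ be a wave, and put
\[
W_n(p,r)=(\psi_{\zeta(r/\eps_n)}(p),\,r).
\]
For every point of $\R^2$ there are a neighbourhood $U$ and a locally short sequence $(W_n')$ that preserves $r$, is the identity where $|r|\geq3$, and agrees with $W_n$ on $U\times[-2,2]$.
\end{lemma}
\begin{proof}
Choose a bounded neighbourhood $U$ and $0=t_0<\dots<t_q=1$ such that $\psi$ agrees with an elementary path $w^j$ on $U\times[t_{j-1},t_j]$. Let $\pi_j(t)$ be the point of $[t_{j-1},t_j]$ nearest to $t$, and put
\[
u^j_t=w^j_{\pi_j(t)}(w^j_{t_{j-1}})^{-1}.
\]
The elementary path $u^q_t\cdots u^1_t$ starts at the identity and agrees with $\psi$ on $U\times[0,1]$.

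An elementary path starting at the identity is a product of conjugates, by constant paths, of translations $(x,y)\mapsto(x+v_i(t),y)$. To see this, absorb the initial values of the translations into the constant factors, whose product is then the identity, and split each translation into its two components.

Now substitute $t=\zeta(r/\eps_n)$. Each $v_i\circ\zeta$ is a wave. Replace the corresponding shear by its cut-off version from Remark~\ref{rmk:trunc}, with $M$ so large that all intermediate images of $U$ lie in $\{|y|\leq M\}$.
\end{proof}

\subsection{Realizable loops}
Let $\Sigma$ be an oriented PL $2$-sphere with a simplicial measure. A \emph{loop} is a periodic PL family $(\gamma(r))_{r\in\R}$ of admissible homeomorphisms of $\Sigma$.

\begin{defn}
A loop $\gamma$ is \emph{realizable} if, for every admissible embedding $\Sigma\times[-1,1]\subset\R^3$ whose hole has sufficiently large volume, some short sequence restricts on this shell to
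\[
(p,r)\longmapsto(\gamma(r/\eps_n)(p),\,r).
\]
\end{defn}

Realizable loops of a given period form a group under pointwise composition. By Lemma~\ref{lem:ext}, constant loops are realizable, and it suffices to check the definition on one embedding for each large volume of the hole.

\begin{prop}\label{prop:loops}
Let $\psi$ be a tame path on $\Sigma$ with $\psi_0=\id$, supported in the interior of a PL disc $D$. For every wave $\zeta\colon\R\to[0,1]$ and every $a\in\R$, the loop
\[
\gamma(r)=\psi_{\zeta(r)}\,\psi_{\zeta(r-a)}^{-1}
\]
is realizable.
\end{prop}
\begin{proof}
Identify $D$ admissibly with a disc in $\R^2$, and regard $\psi$ as a compactly supported path on $\R^2$. Cover its support by finitely many bounded open sets $U_i$ given by Lemma~\ref{lem:local}, with corresponding sequences $W^i_n$. Choose PL functions $\beta_i$ supported in $U_i$ whose sum $\beta$ equals $a$ on the support of $\psi$. By Lemma~\ref{lem:small}, the sequence
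\[
\Phi_n=\Big(\prod_i W^i_n\,V(\eps_n\beta_i)\,(W^i_n)^{-1}\Big)\,V(\eps_n\beta)^{-1}
\]
is locally short. Each factor changes $r$ by $O(\eps_n)$.

The maps $W_n^i$ and $W_n$ preserve $r$ and agree on $U_i\times[-2,2]$, and $V(\eps_n\beta_i)$ is supported in $U_i\times\R$. So, for large $n$, we may replace each $W^i_n$ by $W_n$ when computing $\Phi_n$ on $\R^2\times[-1,1]$. On this slab we get
\[
\Phi_n(p,r)=W_nV(\eps_n\beta)W_n^{-1}V(\eps_n\beta)^{-1}(p,r)=(\gamma(r/\eps_n)(p),\,r).
\]
For the last equality, note that the support of $\psi$ is invariant under every $\psi_t$ and that $\beta=a$ there, while over its complement both sides are the identity.

Where $|r|\geq4$ the maps $W^i_n$ play no role and the vertical shears cancel. Moreover, the $i$-th factor is supported in $W^i_n(\overline{U_i}\times\R)$, whose projection to $\R^2$ is uniformly bounded. Hence there is $L$, with $D\subset(-L,L)^2$, such that for large $n$ the map $\Phi_n$ is the identity on
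\[
\Omega=\big(\R^3\setminus[-L,L]^3\big)\cup\big((\R^2\setminus\operatorname{int}D)\times[-1,1]\big).
\]

It remains to place the shell. For $L'>2L$, the boundary of the box $[-2L,2L]^2\times[-L',0]$ is a sphere containing $D\times\{0\}$. Thickening it gives a PL embedding of $\Sigma\times[-1,1]$ that is the identity on $D\times[-1,1]$ and sends the complementary ball $(\Sigma\setminus\operatorname{int}D)\times[-1,1]$ into $\Omega$.

We give that ball the correct volume by making it very thin and then inflating it near one side of the box. Varying $L'$ gives the hole any sufficiently large volume. Lemma~\ref{lem:moser}, applied to the complementary ball, makes the embedding admissible. A short sequence agreeing with $\Phi_n$ on this shell is the required one.
\end{proof}

\section{An exponentially distorted twist}\label{sec:main}
We now prove the main result.

\begin{varthm}[Theorem~\ref{thm:main}]
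The group $\PL_\omega(I^3)$ contains an exponentially distorted element.
\end{varthm}

The proof has four steps. The first two produce a tame path from the identity to a half-turn of a sphere. We write $u^+=\max(u,0)$.

\begin{step}\label{step:pole}
\emph{There is a tame path $\psi$ on $\R^2$, supported in $[-1,1]^2$, such that $\psi_0=\id$ and, for $0\leq h\leq1$, the map $\psi_1$ moves the square $\max(|x|,|y|)=h$ counterclockwise along itself by the distance $4\min(h,1-h)$.}
\end{step}
\begin{proof}
For $t\in[0,1]$ put
\[
h_t(x,y)=\max(|x|,\,|y|,\,|x+y|-t).
\]
Consider the flow of the piecewise constant field $(-\partial_yh_t,\partial_xh_t)$ along the level curves of $h_t$. For $0<h\leq t$, the level $h$ is a square and has period $8h$. For $h>t$, it is the hexagon with successive vertices
\[
(h,t),\ (t,h),\ (-h,h),\ (-h,-t),\ (-t,-h),\ (h,-h).
\]
Its first three sides take times $h-t$, $h+t$ and $h+t$, so its period is $6h+2t$.

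Let $\psi_t$ fix the origin and move the level $h$ of $h_t$ along the flow for the time
\[
\tau_t(h)=4\min(h,\,t,\,1-h)^+ .
\]
Then $\psi_0=\id$, and $\psi_t$ is supported in $[-1,1]^2$. On this square $h_1=\max(|x|,|y|)$, so $\psi_1$ is as stated. We show that $\psi$ agrees locally with elementary paths. This also shows that it is PL and preserves area.

We begin near the origin. Let $\delta_t(u)=(u-t)^+-(-u-t)^+$, and define
\[
\iota_1(x,y)=(-x-\delta_t(y),\,y),\qquad \iota_2(x,y)=(x,\,-y-\delta_t(x)),\qquad Q_t=\iota_1\iota_2 .
\]
The path $Q$ is elementary, since $Q_t$ is the shear $y\mapsto y+\delta_t(x)$, followed by the shear $x\mapsto x-\delta_t(y)$, followed by $-\id$. We have
\[
h_t(x,y)=\max\big(|y|,\ x+(y-t)^+,\ -x+(-y-t)^+\big),
\]
and $\iota_1$ exchanges the last two entries. So $\iota_1$ preserves $h_t$, and by symmetry so does $\iota_2$. As $Q_t$ also preserves area and orientation, it commutes with the flow and acts on each level as a time shift.

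For $h\leq t$ we have $Q_t=-\id$ on the level $h$, so the shift is $4h$. For $h>t$ we have $Q_t(h,t)=(-t,-h)$, so the shift is $(3h+t)+(h-t)=4h$ again. Reducing $-12h$ modulo the period, we find that $Q_t^{-3}$ is the shift by $4\min(h,t)$. Thus $\psi_t=Q_t^{-3}$ where $h_t<1/2$.

Next consider a point $(p,t)$ with $p\neq0$. Near it, $h_t$ coincides with one of the functions
\[
\max(\pm x,\pm y),\qquad \max(x,y,x+y-t),\qquad\max(-x,-y,-x-y-t).
\]
Each of these is the second coordinate of an elementary path $c_t$. For the first kind this follows from $\max(x,y)=y+(x-y)^+$, after a rotation. For the other two it then follows from
\[
\max(x,y,x+y-t)=\max(x+(y-t)^+,\,y).
\]
In the coordinates $c_t$, the flow is a horizontal translation of unit speed. Also, for $h\geq0$ and $\bar t=\min(t,1/2)$,
\[
\tau_t(h)=4\big(h-(h-\bar t\,)^+-(h-1+\bar t\,)^++(h-1)^+\big),
\]
so in these coordinates the flow for time $\tau_t/N$ has the form~\eqref{eq:ridge}.

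By compactness, for a large integer $N$ the flow for time $\tau_t/N$ agrees with an elementary path near every point of the invariant set $\{(p,t)\mid 1/4\leq h_t(p)\leq2\}$. The same then holds for its $N$-th power $\psi$. Where $h_t>1$, the path $\psi$ is the identity.
\end{proof}

From now on $\Sigma$ is the surface of a cube of side $2$, regarded as an abstract sphere with its usual area. Its four lateral faces form the \emph{belt} $B$. We give $B$ coordinates $(s,z)\in\R/\Z\times[-1,1]$, where $z$ is the height and $8s$ is the horizontal arc length. Let $R$ be the half-turn of $\Sigma$ about the vertical axis.

\begin{step}\label{step:half}
\emph{There are three tame paths on $\Sigma$, each starting at the identity and supported in the interior of a disc, whose product $\rho_t$ satisfies $\rho_1=R$. Two of them fix $B$ pointwise, and the third acts on $B$ by $s\mapsto s+t/2$.}
\end{step}
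\begin{proof}
Put $h=\max(|x|,|y|)$ on the top and bottom faces, and $h=1$ on $B$. The concentric squares in these two faces and the horizontal squares in $B$ have length $8h$, and $R$ moves each of them by the distance $4h$. We orient them all in the same direction about the vertical axis.

Let $\psi^+$ be the path of Step~\ref{step:pole} on the top face, and let $\psi^-$ be its mirror image on the bottom face. Let $\psi^0_t$ move each square by the distance $\min(4t,(8h-4)^+)$. It is the identity near the centres of the top and bottom faces, so it is supported in the interior of a disc.

To see that $\psi^0$ is tame, use a flow box containing the trajectory of a given point. Take as coordinates the arc length and a function $u$, which equals $h$ on the adjacent horizontal face and continues into $B$ as $1$ plus the distance from that face. With a suitable sign for the arc length, these coordinates are admissible. In them the displacement is $(8u-4)^+-(8u-4-4t)^+$, which has the form~\eqref{eq:ridge}.

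Put $\rho_t=\psi^0_t\psi^+_t\psi^-_t$. Since $4\min(h,1-h)+(8h-4)^+=4h$, we have $\rho_1=R$.
\end{proof}

\begin{step}\label{step:belt}
\emph{There is a realizable loop that acts on $B$ by $(s,z)\mapsto(s+2r,z)$ at time $r$.}
\end{step}
\begin{proof}
Let $\zeta$ be the wave of period $10$ that rises linearly from $0$ to $1$ on $[0,1]$, equals $1$ on $[1,2]$, falls linearly to $0$ on $[2,3]$, and vanishes on $[3,10]$.

Apply Proposition~\ref{prop:loops} to $\psi^0,\psi^+,\psi^-$, with the wave $\zeta$ and $a=4$. Multiply the three loops and square the product. The result is a realizable loop $\alpha$ with the following properties:
\begin{itemize}
\item $\alpha(r)=\rho_{\zeta(r)}^2$ on $[0,3]$;
\item $\alpha(r)=\id$ on $[1,2]\cup[3,4]\cup[7,10]$, where for the first interval we use $R^2=\id$;
\item $\alpha(r)$ rotates $B$ by $\zeta(r)-\zeta(r-4)$ for all $r$.
\end{itemize}

Apply the proposition again to the three paths, now with the wave $\zeta(\,\cdot-1)$ and $a=6$. Multiply the three loops, and conjugate by a rotation of the cube that takes the vertical axis to a horizontal one. This gives a realizable loop $\eta$ that is the identity on $[0,1]\cup[4,7]$. On $[2,3]$ it is a half-turn about a horizontal axis, which preserves $B$ and reverses the direction of $s$.

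Consequently $\gamma=\eta\alpha\eta^{-1}$ acts on $B$ as a rotation $s\mapsto s+\theta(r)$, where $\theta$ is continuous and affine between consecutive integers, with the values
\[
\begin{array}{c|ccccccccccc}
r&0&1&2&3&4&5&6&7&8&9&10\\\hline
\theta(r)&0&1&1&2&2&1&1&2&2&2&2
\end{array}
\]
and $\theta(r+10)=\theta(r)+2$.

Translating both waves shows that each loop $\gamma(\,\cdot-j)$ is realizable too. The product of these loops for $j=0,\dots,9$ rotates $B$ by $\sum_j\theta(r-j)$. This sum is an integer at $r=0$. Its slope on each unit interval is the sum of the ten slopes of $\theta$, which is $2$.
\end{proof}

\begin{step}
\emph{Conclusion of the proof.}
\end{step}
Fix an admissible embedding $\Sigma\times[-1,1]\subset\R^3$ with a sufficiently large hole. By Step~\ref{step:belt} there is a short sequence $(F_n)$ such that
\[
F_n(s,z,r)=(s+2r/\eps_n,\,z,\,r)\qquad\text{on }B\times[-1,1].
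\]

Let $\mathbb T$ be the solid torus $B\times[-1/2,1/2]$. Choose a PL disc $D\subset\Sigma$ containing $B$. By Lemma~\ref{lem:ext}, an element of $\G$ carries $D\times[-1,1]$ to the product of a planar disc with $[-1,1]$, preserving the product structure. Apply Lemma~\ref{lem:small} there, with $s_n=n\eps_n\leq1$ and a function $\beta$ equal to $-z/2$ on $B$. We obtain a short sequence $(U_n)$ such that
\[
U_n(s,z,r)=(s,\,z,\,r-n\eps_nz/2)\qquad\text{on }\mathbb T.
\]
The set $U_n(\mathbb T)$ lies in $B\times[-1,1]$ and is invariant under $F_n$. So the short sequence $G_n=F_nU_n^{-1}F_n^{-1}U_n$ satisfies
\[
G_n(s,z,r)=(s+nz,\,z,\,r)\qquad\text{on }\mathbb T.
\]

Finally, let $u_0$ be an admissible homeomorphism of the rectangle $[-1,1]\times[-1/2,1/2]$ that is the identity near the boundary and does not preserve the coordinate $z$. A rescaled copy of the map $\psi_1$ from Step~\ref{step:pole} will do. Write $q=(z,r)$, and put
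\[
b(q)=z(q)-z(u_0^{-1}(q)).
\]
Define $u,f\in\G$ to be the identity outside $\mathbb T$, and on $\mathbb T$ by
\[
u(s,q)=(s,u_0(q)),\qquad f(s,q)=(s+b(q),q).
\]
The function $b$ is continuous and non-constant, so $f$ has infinite order. Since $G_n$ preserves $\mathbb T$ and $u$ is supported in $\mathbb T$, the identity
\[
G_n\,u\,G_n^{-1}\,u^{-1}=f^n
\]
holds on all of $\R^3$ for large $n$. The left-hand side is a short sequence, so $f$ is exponentially distorted in a finitely generated subgroup of $\G$. A homothety conjugates this subgroup into $\PL_\omega(I^3)$. \qed

\end{document}
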